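\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hs}{\mathbf H_\sigma}
\newcommand{\Vs}{\mathbf V_\sigma}
\newcommand{\Ws}{\mathbf W_\sigma}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Mass-conserving NSAC system with arbitrary densities]{Strict Separation and Uniqueness for the Mass-Conserving Navier-Stokes-Allen-Cahn System with Arbitrary Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

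\begin{abstract}
We study the mass-conserving Navier-Stokes-Allen-Cahn system with Flory-Huggins potential and phase-dependent density and viscosity. In two dimensions, Giorgini, Grasselli and Wu proved entropy estimates, uniqueness and separation from the pure phases for strong solutions, provided that the two densities are close. We remove this restriction. We also show that weak solutions are unique and stay at distance at least $e^{-C/\min\{t,1\}}$ from the pure phases, a rate that is optimal for fluids of different densities. In three dimensions we obtain regularity and separation under the critical condition $u\in L^5$, weak-strong uniqueness for data that may touch the pure phases, and eventual separation under the strong energy inequality. The main tool is a rearrangement inequality which allows the singular term to be treated as a bounded linear operator acting on $|u|^2$.
\end{abstract}
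\maketitle

\section{Introduction}
Diffuse Interface models describe two incompressible fluids by a velocity $u$ and a phase function $\phi$, whose values $\pm1$ represent the pure components. We consider the Navier-Stokes-Allen-Cahn (NSAC) system
\begin{equation}\label{sys}
\begin{cases}
\rho(\phi)(\partial_tu+u\cdot\nabla u)-\dv(\nu(\phi)Du)+\nabla P=-\dv(\nabla\phi\otimes\nabla\phi),\qquad \dv u=0,\\
\partial_t\phi+u\cdot\nabla\phi-\Delta\phi+\Psi'(\phi)+\frac12\rho'(\phi)|u|^2=\xi(t),
\end{cases}
\end{equation}
in a bounded smooth domain $\Omega\subset\mathbb R^d$, $d=2,3$, with
\begin{equation}\label{bc}
u=0,\quad\partial_{\mathbf n}\phi=0\quad\text{on }\partial\Omega,\qquad (u,\phi)|_{t=0}=(u_0,\phi_0).
\end{equation}
Here $Du$ is the symmetric gradient, and $\xi$ is the spatial mean of $\Psi'(\phi)+\frac12\rho'(\phi)|u|^2$, so that the mean of $\phi$ is conserved. The density $\rho$ and the viscosity $\nu$ are arbitrary positive functions in $C^2([-1,1])$. The potential is
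\[
\Psi(s)=F(s)-\frac{\theta_0}2s^2,\qquad F(s)=\frac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\qquad 0<\theta<\theta_0 .
\]
Regular solutions satisfy $E'+\mathcal D=0$, where
\[
E=\io\frac12\rho(\phi)|u|^2+\frac12|\nabla\phi|^2+\Psi(\phi),\qquad
\mathcal D=\io\nu(\phi)|Du|^2+|\partial_t\phi+u\cdot\nabla\phi|^2 .
\]

The model comes from Jiang, Li and Liu \cite{JLL}, who used a polynomial potential and no mass constraint (see also \cite{JLM}). System \eqref{sys} was analyzed by Giorgini, Grasselli and Wu \cite{GGW}. They constructed global weak solutions for $d=2,3$ and global strong solutions for $d=2$. For the latter they proved bounds on $F''(\phi)$ (the entropy estimates), uniqueness, and strict separation from $\pm1$, assuming that $\|\rho'\|_{L^\infty}$ is small in terms of the initial data \cite[Theorems 4.1 and 4.2]{GGW}. They asked whether the entropy estimates hold without restrictions, and whether uniqueness can be proved without these estimates \cite[Section 6]{GGW}. For weak solutions, their uniqueness theorem requires a constant density and one further hypothesis.

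The closest later work is by Grasselli, Hurm and Poiatti \cite{GHP} and concerns \emph{constant density}. It contains the uniqueness of weak solutions for $d=2$, local strong solutions and conditional weak-strong uniqueness for $d=3$, and separation, regularization and convergence to equilibrium for large times. An account of it, and of a global attractor obtained by Sun and Tan for two-dimensional strong solutions, is given in \cite{LY}. That paper treats a different model, with an independently transported density. For the conserved Allen-Cahn equation without flow, instantaneous separation is proved in \cite{GP}.

Our results hold for all $\rho$ and $\nu$.
\begin{itemize}
\item For $d=2$, weak solutions are unique and regular for $t>0$, and $|\phi(t)|\le1-e^{-C/\min\{t,1\}}$ (Theorem \ref{main}). The entropy estimates hold with no smallness assumption (Theorem \ref{ent}). This answers both questions above.
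\item The rate $e^{-C/t}$ cannot be improved when $\rho'$ does not vanish, however small it is (Theorem \ref{opt}). For constant density the distance from $\pm1$ is instead at least $c\min\{t,1\}$, for every weak solution and $d=2,3$ (Remark \ref{matched}).
\item For $d=3$, weak solutions with $u\in L^5$ in space and time are regular and separated (Theorem \ref{reg}). Weak-strong uniqueness holds without separation of the initial datum, and it implies eventual regularity and separation (Theorem \ref{3d}).
\end{itemize}

Let us comment on the proofs. The term $\rho'(\phi)|u|^2/2$ can drive $F'(\phi)$ to the size of $|u|^2$, and hence $F''(\phi)$ to the size of $e^{c|u|^2}$. We therefore avoid $F''$ altogether, except in Theorem \ref{ent}. We show that $F'(\phi)$ is majorized by $|u|^2$ in the sense of Hardy, Littlewood and P\'olya, up to harmless terms. This is a parabolic, mass-conserving counterpart of an estimate of Brezis and Strauss \cite{BS}. A theorem of Calder\'on \cite{Cal} then makes $F'(\phi)$ linear in $|u|^2$, and the familiar perturbation argument in critical spaces gives regularity. For uniqueness we use time weights, as is customary for nonhomogeneous fluids (see \cite{PZZ}, and \cite{CD} for a phase-field model). We measure $(\phi_1-\phi_2)/\sqrt t$ in $L^2$, so that only the monotonicity of $F'$ is needed. For $d=3$ we use the relative energy method, as in \cite{GHP,LY}, but we compare the weak phase function with the solution of a heat equation whose source is a truncation of the singular term.

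\smallskip
\textbf{Plan of the paper.} Section \ref{S2} contains the notation and the majorization lemma. The regularity criterion is proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} deal with two and three dimensions, and Section \ref{S6} lists what is left open. Two lemmas on the Stokes system are proved in Appendix \ref{App}.

\section{Preliminaries}\label{S2}
\subsection{Function spaces}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $\overline f$ for the spatial mean. For an interval $I$, we set $Q_I=\Omega\times I$ and denote by $\|\cdot\|_{q,I}$ the norm of $L^q(Q_I)$. The spaces $\Hs$ and $\Vs$ are the closures of $C^\infty_{0,\sigma}(\Omega)$ in $L^2$ and $H^1$, $\Ws=\Vs\cap H^2$, and $\mathbb P$ is the Leray projection. The subscript $N$ indicates the condition $\partial_{\mathbf n}\phi=0$. We put $n=d+2$ and
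\[
\W_q(I)=W^{1,q}(I;L^q)\cap L^q(I;W^{2,q}_N),\qquad \X_s(I)=W^{1,s}(I;\Hs)\cap L^s(I;\Ws).
\]
Their norms include the supremum in time of the norms of the trace spaces $W^{2-2/q,q}$ and $B^{2-2/s}_{2,s}$, respectively. With this convention, embedding constants are independent of $|I|\le1$.

A datum $(u_0,\phi_0)\in\Hs\times H^1$ is \emph{admissible} if $|\phi_0|\le1$ and $|\overline{\phi_0}|<1$. Constants may depend on $\Omega,\rho,\nu,\theta,\theta_0$ and on a number $m<1$ with $|\overline{\phi_0}|\le m$. A \emph{weak solution} on $[0,T]$ is a pair with
\begin{gather*}
u\in C_w([0,T];\Hs)\cap L^2(0,T;\Vs),\qquad\phi\in C_w([0,T];H^1)\cap L^{4/d}(0,T;H^2_N),\\
|\phi|<1\ \text{a.e.},\qquad\partial_t\phi,\ F'(\phi)\in L^{4/d}(0,T;L^2),
\end{gather*}
which attains the datum, solves the equation for $\phi$ a.e., and satisfies in $\mathcal D'(0,T)$, for all $v\in\Vs$,
\begin{equation}\label{weak}
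\ddt(\rho(\phi)u,v)=(\partial_t\rho(\phi)\,u-\rho(\phi)u\cdot\nabla u,v)-(\nu(\phi)Du,Dv)-(\Delta\phi\nabla\phi,v).
\end{equation}
No energy inequality is part of this definition. By \cite[Theorem 3.1]{GGW}, every admissible datum has a global weak solution which satisfies, for $s=0$,
\begin{equation}\label{EI}
E(t)+\int_s^t\mathcal D\le E(s)\qquad\text{for all }t\ge s.
\end{equation}
A solution is \emph{regular} on a set of times if, for each compact interval $I$ in that set,
\[
u\in\X_n(I),\qquad\phi\in\W_q(I)\ \ \forall\,q<\infty,\qquad\partial_t\phi\in\W_2(I),\qquad\|\phi\|_{\infty,I}<1 .
\]
In that case $\nabla\phi$ is bounded on $Q_I$, and so is $u$, because $2-2/n>d/2$. Moreover $E'+\mathcal D=0$ on $I$, by the computation in \cite[Section 3.1]{GGW}.

\subsection{Analytic tools}
We use freely the Gagliardo-Nirenberg, Agmon and Korn inequalities, and maximal $L^q$ regularity for the Neumann heat equation \cite{DHP}. Initial values in $H^2_N$ are allowed in $\W_q$ for $q\le2n/3$. We also recall that
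\begin{align}
\|\nabla\psi\|_{\frac{nq}{n-q},I}&\le C\|\psi\|_{\W_q(I)},&&1<q<n,\label{sob}\\
\|\nabla e^{t\Delta}h\|_\infty&\le Ct^{-\frac12-\frac d{2q}}\|h\|_q,&&1\le q\le\infty,\quad 0<t\le1.\label{heat}
\end{align}
Two elliptic estimates are taken from \cite{GGW} (see also \cite[Lemmas 2 and 4]{Abels}). By \cite[Theorem A.1]{GGW}, for $v\in\Ws$ and $\varphi\in W^{1,n}$ with $|\varphi|\le1$,
\begin{equation}\label{stokes}
\|v\|_{H^2}\le C\|\mathbb P\dv(\nu(\varphi)Dv)\|+C\|\nabla\varphi\|_n\|\nabla v\|_{2n/d}.
\end{equation}
Next, $\|\phi\|_{W^{2,q}}+\|F'(\phi)\|_q\le C(1+\|\mu-\overline\mu\|_q)$ for $\mu=-\Delta\phi+\Psi'(\phi)$ and $2\le q<\infty$ \cite[Sections 3.1 and 4.1]{GGW}. Hence a weak solution satisfies, for a.e.\ $t$,
\begin{equation}\label{ell}
\|\phi\|_{W^{2,q}}+\|F'(\phi)\|_q\le C\big(1+\|\partial_t\phi+u\cdot\nabla\phi\|_q+\|u\|_{2q}^2\big).
\end{equation}

For nonnegative $f,g\in L^1(Q_I)$ we write $f\prec g$ if $\iint(f-k)_+\le\iint(g-k)_+$ for all $k\ge0$. The decreasing rearrangement satisfies $\int_0^\tau f^*=\min_{k\ge0}\{k\tau+\iint(f-k)_+\}$, so $f\prec g$ gives $\int_0^\tau f^*\le\int_0^\tau g^*$ for all $\tau$. By Calder\'on's theorem (\cite{Cal}, \cite[Chapter 3, Section 2]{BeS}), it follows that $f=\T_0g$ for a linear operator $\T_0$ which is a contraction on $L^q(Q_I)$ for every $1\le q\le\infty$.

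Set $s_0=(1+m)/2$ and $k_0=F'(s_0)$, and note that $F'=\theta\operatorname{artanh}$.

\begin{lemma}\label{major}
Let $I=(a,b)$ and let $\phi\in W^{1,1}(I;L^2)\cap L^1(I;H^2_N)$, with $|\phi|<1$ a.e.\ and $|\overline\phi|\le m$, solve
\begin{equation}\label{AC}
\partial_t\phi+v\cdot\nabla\phi-\Delta\phi+F'(\phi)-\overline{F'(\phi)}=g-\overline g,
\end{equation}
where $F'(\phi),g\in L^1(Q_I)$ and $v(t)\in\Vs$ for a.e.\ $t$. Let $\ell\in C^1((a,b])$ satisfy
\begin{equation}\label{barrier}
\ell\ge k_0,\qquad\ell(a+)=+\infty,\qquad|\ell'|\le\tfrac\theta2e^{2\ell/\theta}.
\end{equation}
Then $(|F'(\phi)|-\ell)_+\prec\big(C(1+|g-\overline g|)-\ell\big)_+$, with $C=C(\theta,m)$.
\end{lemma}
\begin{proof}
Fix $k\ge0$ and put $s(t)=\tanh((\ell(t)+k)/\theta)$. Then $s\ge s_0$, $s(a+)=1$ and $|s'|\le4e^{-2\ell/\theta}|\ell'|/\theta\le2$. At a fixed time, let $A=\{\phi>s\}$ and $A_0=\{\phi>s_0\}$. Chebyshev's inequality for $1+\phi$ gives $|A_0|\le\kappa|\Omega|$, where $\kappa=\frac{1+m}{1+s_0}<1$. Since $F'$ is increasing, if $|A|>0$ we have
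\[
\overline{F'(\phi)}\le k_0+\frac\kappa{|A_0|}\int_{A_0}F'(\phi)\le k_0+\frac\kappa{|A|}\int_AF'(\phi).
\]
Moreover $\int_Av\cdot\nabla\phi=\io v\cdot\nabla(\phi-s)_+=0$. Approximating $1_{(s,\infty)}$ by nondecreasing Lipschitz functions shows that $\int_A\Delta\phi\le0$. Therefore
\[
\ddt\io(\phi-s)_+=\int_A(\partial_t\phi-s')\le(1-\kappa)\int_A\big(\Gamma-F'(\phi)\big),\qquad\Gamma=\frac{2+k_0+|g-\overline g|}{1-\kappa}.
\]
The same holds for $-\phi$. We add the two inequalities and integrate over $I$, using $s(a+)=1$. This shows that $\Gamma-|F'(\phi)|$ has a nonnegative integral over $\{|F'(\phi)|>\ell+k\}$. Hence
$\iint(|F'(\phi)|-\ell-k)_+\le\iint(\Gamma-\ell-k)_+$.
\end{proof}

\begin{corollary}\label{cor}
Let $(u,\phi)$ be a weak solution and $I=(a,b)$ with $|I|\le1$. For $1\le q<\infty$ and $t\in(a,b]$,
\begin{align}
\|F'(\phi)\|_{q,I}&\le C\|u\|_{2q,I}^2+C_q|I|^{1/q}\ln(e/|I|),\label{Fq}\\
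\|F'(\phi(t))\|_\infty&\le C\|\rho'\|_{L^\infty}\|u\|_{\infty,I}^2+\tfrac\theta2\ln\tfrac1{t-a}+C.\label{Finf}
\end{align}
Furthermore,
\begin{equation}\label{lin}
\partial_t\phi+u\cdot\nabla\phi-\Delta\phi=\T(|u|^2)+r\quad\text{in }Q_I,\qquad\|r\|_{q,I}\le C_q|I|^{1/q}\ln(e/|I|),
\end{equation}
where $\T$ is a linear operator of norm at most $C$ on every $L^q(Q_I)$. The operator depends on the solution and on $I$, but the constants do not.
\end{corollary}
\begin{proof}
Take $g=\theta_0\phi-\frac12\rho'(\phi)|u|^2$ and $\ell=k_0+\frac\theta2\ln\frac1{t-a}$ in Lemma \ref{major}. Calder\'on's theorem gives
\[
\Big|F'(\phi)-\sgn(\phi)\,\T_0\Big(C+C\|\rho'\|_{L^\infty}\big(|u|^2+\overline{|u|^2}\big)\Big)\Big|\le\ell .
\]
This yields \eqref{Fq} and \eqref{Finf}, the latter for every $t$ because $\phi\in C(\overline I;L^2)$. Inserting it in \eqref{AC} gives \eqref{lin}, since spatial averaging and multiplication by a bounded function are bounded on each $L^q(Q_I)$.
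\end{proof}

\begin{remark}\label{matched}
Bounds on $F'(\phi)$ give separation through $1-|s|\ge e^{-2|F'(s)|/\theta}$. If $\rho$ is constant, the first term in \eqref{Finf} is absent. Then every weak solution satisfies $\|\phi(t)\|_\infty\le1-c\min\{t,1\}$, also for $d=3$.
\end{remark}

\section{Mass-Conserving NSAC System: Regularity of Weak Solutions}\label{S3}

\begin{theorem}[Regularity in the critical class]\label{reg}
Let $d=2,3$, and let $(u,\phi)$ be a weak solution with $u\in L^{d+2}(\Omega\times(0,T))$. Then it is regular, and in particular strictly separated, on $(0,T]$. If also $(u_0,\phi_0)\in\Vs\times H^2_N$, then $(u,\phi)\in\X_2(0,T)\times\W_{2n/3}(0,T)$.
\end{theorem}

For $d=2$, every weak solution satisfies the hypothesis, by Ladyzhenskaya's inequality.

\subsection{Proof of Theorem \ref{reg}}
Fix $t_0\in(0,T]$. We work on $I=(a,b)$, where $(a,b]$ is a neighborhood of $t_0$ in $(0,T]$ and $(u,\phi)(a)\in\Vs\times H^2_N$. Almost every $a$ has this property, so $I$ can be taken arbitrarily short.

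\smallskip
\textbf{Critical bounds for $\phi$.} Let $q\in\{4/d,\,n/2,\,2n/3\}$. By \eqref{sob}, $\|u\cdot\nabla\psi\|_{q,I}\le C\|u\|_{n,I}\|\psi\|_{\W_q(I)}$. For short $I$, the equation $\partial_t\psi+u\cdot\nabla\psi-\Delta\psi=h$ with $h\in L^q(Q_I)$ and $\psi(a)\in H^2_N$ is thus uniquely solvable in $\W_q(I)$, with bounds independent of $I$. Let $\mathcal Hh$ be the solution with $\psi(a)=0$. From \eqref{lin} and uniqueness in $\W_{4/d}(I)$,
\begin{equation}\label{rep}
\phi=\mathcal H\T(|u|^2)+\phi^\flat,\qquad\phi^\flat\in\W_{2n/3}(I).
\end{equation}
Hence $\phi\in\W_{n/2}(I)$, and $\varepsilon=\|u\|_{n,I}+\|\nabla\phi\|_{n,I}+\|\partial_t\phi\|_{n/2,I}$ is finite. Passing to a shorter interval, with the corresponding $\mathcal H$, $\T$ and $\phi^\flat$, we may assume that $\varepsilon$ is as small as needed.

\smallskip
\textbf{Gain of integrability.} Lemma \ref{A1} with $(w,\varphi)=(u,\phi)$ gives $u=u^\flat-\mathcal S(\Delta\phi\nabla\phi)$, where $u^\flat\in\X_2(I)\subset L^{2n}(Q_I)$. Define the linear operator
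\[
\mathcal Kv=-\mathcal S\big(\Delta[\mathcal H\T(u\cdot v)]\,\nabla\phi\big).
\]
Multiplication by $u$, the map $h\mapsto\Delta[\mathcal H\T h]\nabla\phi$, and $\mathcal S$ act successively as
\[
L^n\to L^{n/2}\to L^{n/3}\to L^n\qquad\text{and}\qquad L^{2n}\to L^{2n/3}\to L^{2n/5}\to L^{2n}.
\]
So $\mathcal K$ has norm at most $C\varepsilon^2\le\frac12$ on both $L^n(Q_I)$ and $L^{2n}(Q_I)$. By \eqref{rep},
\[
u-\mathcal Ku=u^\flat-\mathcal S(\Delta\phi^\flat\nabla\phi)\in L^{2n}(Q_I),
\]
and the Neumann series gives $u\in L^{2n}(Q_I)$. Then \eqref{rep} and \eqref{sob} yield $\phi\in\W_{2n/3}(I)$ and $\nabla\phi\in L^{2n}(Q_I)$. Consequently $\Delta\phi\nabla\phi\in L^{n/2}(Q_I)\subset L^2(Q_I)$, and $u\in\X_2(I)$ by Lemma \ref{A1}. If $(u_0,\phi_0)\in\Vs\times H^2_N$, these arguments also apply with $a=0$, which gives the last assertion of the theorem.

\smallskip
\textbf{Boundedness and separation.} The remaining statements are local in $(a,b]$. By \eqref{lin}, $\partial_t\phi-\Delta\phi\in L^n$. Hence $\phi\in\W_n\subset C(W^{1,n})$ and $\Delta\phi\nabla\phi\in L^n(L^2)$. Since
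\begin{equation}\label{conv}
\|u\cdot\nabla u\|\le C\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{1/2},
\end{equation}
$u\in\X_s$ implies $u\cdot\nabla u\in L^{2s}(L^2)$. Lemma \ref{A2} gives first $u\in\X_4$ and then $u\in\X_n$. Thus $u$ is bounded, and $\phi$ is strictly separated by \eqref{Finf}. As $\nabla\phi\in L^q$ for all $q<\infty$, we get $\phi\in\W_q$ for all $q<\infty$.

Finally, $\partial_t\phi+u\cdot\nabla\phi-\Delta\phi=\xi-\Psi'(\phi)-\frac12\rho'(\phi)|u|^2$ now belongs to $H^1(L^2)$, and $\nabla\phi$ is bounded. The time difference quotients of $\phi$ therefore solve heat equations with bounded drift, and both they and the sources are bounded in $L^2(L^2)$. Hence $\partial_t\phi\in\W_2$. \hfill$\square$

\section{Mass-Conserving NSAC System in Two Dimensions}\label{S4}

In this section $d=2$. The first theorem is the main result of the paper.

\begin{theorem}[Well-posedness and separation]\label{main}
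For every admissible datum, problem \eqref{sys}-\eqref{bc} has exactly one weak solution. It belongs to $C([0,\infty);\Hs\times H^1)$, is regular on $(0,\infty)$ and satisfies \eqref{EI} with equality for all $s\ge0$. If $E(0)\le E_0$, then for $t>0$ and $t_*=\min\{t,1\}$,
\begin{equation}\label{rate}
\|u(t)\|_{H^2}+\|F'(\phi(t))\|_\infty\le\frac C{t_*},\qquad\|\phi(t)\|_\infty\le1-e^{-C/t_*},\qquad C=C(E_0).
\end{equation}
For each $t$, the solution at time $t$ depends continuously on the datum in $\Hs\times H^1$.
\end{theorem}

\begin{theorem}[Entropy estimates]\label{ent}
Let the datum be admissible, with $u_0\in\Vs$, $\phi_0\in H^2_N$, $F'(\phi_0)\in L^2$ and $F''(\phi_0)\in L^p$ for some $1\le p<\infty$. Then
\[
\sup_{t\ge0}\Big(\|F''(\phi(t))\|_p^p+\int_t^{t+1}\!\!\io|\nabla F''(\phi)^{p/2}|^2+F''(\phi)^{p+1}\ln(1+F''(\phi))\Big)<\infty .
\]
\end{theorem}

For $p=1$, interpolation gives all the bounds of \cite[Theorem 4.1-(2)]{GGW}.

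\begin{theorem}[Optimality of the rate]\label{opt}
Assume that $\rho'$ does not vanish on $[-1,1]$. There are $c>0$, admissible data $(u_0^\lambda,\phi_0)$ with bounded energy, and times $t_\lambda\to0$ as $\lambda\to0$, such that the solutions satisfy $\|\phi^\lambda(t_\lambda)\|_\infty\ge1-2e^{-c/t_\lambda}$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Let $(u,\phi)$ be any weak solution. It is regular for $t>0$ by Theorem \ref{reg}. At $t=0$, $u$ is strongly continuous by Lemma \ref{A1}-(2), and $\phi\in\W_2\subset C(H^1)$. The energy equality follows. Since the solution can be restarted at any time without increasing $E_0$, it is enough to consider $0<t\le1$. Constants may now depend on $E_0$.

\smallskip
\textbf{Higher-order estimates.} We use the functional of \cite[Section 4.1]{GGW}. Set
\[
H=1+\io\nu(\phi)|Du|^2+\|\partial_t\phi\|^2,\qquad Z=H^2+\|\partial_tu\|^2+\|\nabla\partial_t\phi\|^2 .
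\]
We have $\|u\|_4^2\le C\|\nabla u\|$ and $\|\nabla\phi\|_4^2\le C\|\phi\|_{H^2}$. So \eqref{ell} with $q=2$ gives $H\le C(1+\mathcal D)$, whence $\int_0^1H\le C$. It also gives
\begin{equation}\label{low}
\|\phi\|_{H^2}+\|F'(\phi)\|\le CH^{1/2},\qquad\|u\|_q+\|\nabla\phi\|_q\le C_qH^{\frac12-\frac1q}\quad(2\le q<\infty).
\end{equation}
By \eqref{stokes} and $\|\nabla u\|_4\le CH^{1/4}\|u\|_{H^2}^{1/2}$,
\begin{equation}\label{uH2}
\|u\|_{H^2}\le C\big(\|\partial_tu\|+\|\Delta\phi\nabla\phi\|+H\big).
\end{equation}
Since $\overline{\partial_t\phi}=0$, \eqref{ell} with $q=4$ yields $\|\partial_t\phi\|_4+\|\Delta\phi\|_4\le C(HZ)^{1/4}$. Then \eqref{uH2} gives $\|u\|_{H^2}\le CZ^{1/2}$ and $\|\nabla u\|_4\le C(HZ)^{1/4}$.

Test the momentum equation by $\partial_tu$, and the time derivative of the phase equation by $\partial_t\phi$. Discarding the nonnegative term with $F''$, we obtain
\begin{align*}
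H'+c(Z-H^2)&\le C\io|\partial_tu|\,(|u|+|\nabla\phi|)(|\nabla u|+|\Delta\phi|+|\partial_t\phi|)\\
&\quad+C\io|\partial_t\phi||\nabla u|^2+(1+|u|^2)|\partial_t\phi|^2\ \le\ CH^{1/2}Z^{3/4}+CHZ^{1/2}.
\end{align*}
Thus $H'+cZ\le CH^2$, that is, $(tH)'+ctZ\le H+CH\,(tH)$. As $H$ is integrable, $\liminf_{t\to0}tH=0$. Gronwall's lemma gives
\begin{equation}\label{tH}
\sup_{0<t\le1}tH(t)+\int_0^1tZ\le C.
\end{equation}
By \eqref{lin}, \eqref{low} and \eqref{tH}, $h=\partial_t\phi-\Delta\phi$ satisfies $\|h\|_{6,(t/2,t)}\le Ct^{-2/3}$. Duhamel's formula and \eqref{heat} then yield
\begin{equation}\label{grad}
\|\nabla\phi(t)\|_\infty\le Ct^{-1/2}\|\phi(t/2)\|_\infty+C\int_{t/2}^t(t-s)^{-2/3}\|h(s)\|_6\,\mathrm ds\le Ct^{-1/2}.
\end{equation}

\smallskip
\textbf{Uniqueness.} Let $(u_i,\phi_i)$, $i=1,2$, be weak solutions with the same mean and with energies at most $E_0$. Write $u=u_1-u_2$, $\phi=\phi_1-\phi_2$, $\rho_i=\rho(\phi_i)$, $\nu_i=\nu(\phi_i)$, and $a_2=\partial_tu_2+u_2\cdot\nabla u_2$. The function $N=H_1+H_2+tZ_2$ satisfies
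\[
\int_0^1N\le C,\qquad t\|a_2\|^2+t^2\|\nabla u_2\|_4^4\le CN .
\]
We test the difference of the phase equations by $\phi$. Since $\overline\phi=0$ and $F'$ is monotone,
\begin{equation}\label{dphi}
\frac12\ddt\|\phi\|^2+\|\nabla\phi\|^2\le C\io(|\nabla\phi_2|+|u_1|+|u_2|)|u||\phi|+(1+|u_2|^2)\phi^2 .
\end{equation}
For $\psi=\phi/\sqrt t$ this gives
\[
\ddt\|\psi\|^2+\frac{\|\psi\|^2}t+2\|\nabla\psi\|^2\le CN^{1/4}\|u\|_4\frac{\|\psi\|}{\sqrt t}+CN^{1/2}\|\psi\|\|\nabla\psi\|.
\]
The term $\|\psi\|^2/t$ absorbs the singular factor, and therefore
\begin{equation}\label{dpsi}
\ddt\|\psi\|^2+\|\nabla\psi\|^2\le CN^{1/2}\|u\|\|\nabla u\|+CN\|\psi\|^2 .
\end{equation}
The difference of the momentum equations, tested by $u$, gives
\begin{align*}
\frac12\ddt\io\rho_1|u|^2+\io\nu_1|Du|^2&=\io\tfrac12(\partial_t\rho_1+u_1\cdot\nabla\rho_1)|u|^2-\rho_1(u\cdot\nabla u_2)\cdot u-(\rho_1-\rho_2)a_2\cdot u\\
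&\quad+\io(\nabla\phi_1\otimes\nabla\phi+\nabla\phi\otimes\nabla\phi_2):\nabla u-(\nu_1-\nu_2)Du_2:Du .
\end{align*}
By \eqref{grad}, the right-hand side is at most
\[
CN^{1/2}\|u\|_4\big(\|u\|_4+\|\psi\|_4\big)+C\big(\|\nabla\psi\|+N^{1/4}\|\psi\|_4\big)\|\nabla u\| .
\]
The inequalities of Ladyzhenskaya and Young lead to
\[
\ddt\io\rho_1|u|^2+c\|\nabla u\|^2\le C_1\|\nabla\psi\|^2+CN(\|u\|^2+\|\psi\|^2).
\]
Adding $C_1$ times \eqref{dpsi}, we find $Y'\le CNY$ for $Y=\io\rho_1|u|^2+C_1\|\psi\|^2$. Hence
\begin{equation}\label{stab}
\|u(t)\|^2+\frac{\|\phi(t)\|^2}t\le C\Big(\|u(s)\|^2+\frac{\|\phi(s)\|^2}s\Big),\qquad0<s\le t\le1 .
\end{equation}
If the data coincide, then $\|u(s)\|\to0$ and $\|\phi(s)\|^2/s\le\int_0^s\|\partial_t\phi\|^2\to0$ as $s\to0$. This proves uniqueness.

\smallskip
\textbf{Separation rate.} We return to a single solution $(u,\phi)$. Apply \eqref{stab} to it and to its time translate by $\tau$, average over $s\in(t/2,t)$, divide by $\tau^2$ and let $\tau\to0$. By \eqref{tH}, for a.e.\ $t$,
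\[
\|\partial_tu(t)\|^2\le\frac Ct\int_{t/2}^t\Big(\|\partial_tu\|^2+\frac{\|\partial_t\phi\|^2}s\Big)\mathrm ds\le\frac C{t^2}.
\]
Now \eqref{uH2} and \eqref{grad} give $\|u(t)\|_{H^2}\le C/t$, for every $t$ by continuity in $\Hs$. Agmon's inequality gives $\|u(t)\|_\infty^2\le C/t$. Then \eqref{Finf} on $(t/2,t)$ proves \eqref{rate}.

\smallskip
\textbf{Continuous dependence.} Consider a sequence of admissible data converging to an admissible datum. By the above bounds, a subsequence of the solutions converges in $C([\tau,T];\Hs\times H^1)$ for all $0<\tau<T$, and it is uniformly separated on $[\tau,T]$. The limit thus solves the equations and has the regularity of a weak solution. The right-hand side of \eqref{weak} is at most $CH^{3/4}\|v\|_{H^1}$, and $\|\partial_t\phi\|\le H^{1/2}$. Hence $(\rho(\phi)u,v)$ and $\phi\in L^2$ are equicontinuous at $t=0$, and the limit attains the limit datum. By uniqueness, the whole sequence converges. \hfill$\square$

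\subsection{Proof of Theorem \ref{ent}}
By uniqueness, $(u,\phi)$ is the strong solution of \cite[Theorem 4.1-(1)]{GGW}, whose existence needs no smallness. Thus $u\in C([0,1];\Vs)$ and $F'(\phi)\in L^\infty(0,1;L^2)$. Together with \eqref{rate}, this shows that $\xi$ is bounded and that $\{u(t):t\ge0\}$ is precompact in $\Vs$. Given $K>0$, cover this set by finitely many small balls of $\Vs$ with bounded centers $v_j$. The Trudinger-Moser inequality and $|u|^2\le2|v_j|^2+2|u-v_j|^2$ give
\begin{equation}\label{TM}
\sup_{t\ge0}\io e^{K|u(t)|^2}<\infty\qquad\text{for every }K>0.
\end{equation}
The rest follows the entropy computation of \cite{GGW}. Let $\Lambda=(F'')^p$. Define $\Lambda_j$ by $\Lambda_j(0)=\Lambda(0)$ and $\Lambda_j'=\max\{-j,\min\{\Lambda',j\}\}$, $j\ge1$. Testing the phase equation by $\Lambda_j'(\phi)$ gives
\[
\ddt\io\Lambda_j(\phi)+\io\Lambda_j''(\phi)|\nabla\phi|^2+\io\Lambda_j'(\phi)F'(\phi)\le C_2\io|\Lambda_j'(\phi)|(1+|u|^2).
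\]
Where $|F'(\phi)|>2C_2(1+|u|^2)$, the right-hand side is absorbed by half of the third term. Elsewhere $|\Lambda_j'(\phi)|\le Ce^{C|F'(\phi)|}\le Ce^{C|u|^2}$, and \eqref{TM} applies. Since $\Lambda_j\le C(1+\Lambda_j'F')$, Gronwall's lemma gives bounds that are uniform in $t$ and $j$. We let $j\to\infty$ and conclude from the elementary inequalities $|(\Lambda^{1/2})'|^2\le C\Lambda''$ and $(F'')^{p+1}\ln(1+F'')\le C(1+\Lambda'F')$. \hfill$\square$

\subsection{Proof of Theorem \ref{opt}}
We may assume that $0\in\Omega$ and, replacing $\phi$ by $-\phi$ if necessary, that $\rho'>0$. Fix $\phi_0\in C^\infty(\overline\Omega)\cap H^2_N$ with $|\phi_0|\le1$, $|\overline{\phi_0}|<1$ and $\phi_0(0)=-1$. Fix a nonzero $U\in C^\infty_{0,\sigma}(B_1)$, and let $u_0^\lambda=\lambda^{-1}U(x/\lambda)$ for small $\lambda$. The energies are bounded, so the estimates above are uniform in $\lambda$. In particular $\|u\|_\infty+|\xi|\le Ct^{-1/2}$ for $t\le1$. We omit the index $\lambda$ on the solution.

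Let $y=\phi-\phi_0-K\sqrt t$ with $K\ge1$. On $\{y>0\}$ we have $1+\phi>\sqrt t$, so $-F'(\phi)\le Ct^{-1/2}$. Since $\rho'>0$, on this set
\[
\partial_ty+u\cdot\nabla y-\Delta y\le(C-K/2)\,t^{-1/2}.
\]
For large $K$, testing by $y_+$ gives $y\le0$. Hence
\begin{equation}\label{near}
0<1+\phi\le C\lambda\qquad\text{in }B_{2\lambda}\times(0,\lambda^2).
\end{equation}
Next, $\|u_0^\lambda\|_\infty+\|\nabla u_0^\lambda\|\le C/\lambda$, so \eqref{weak} gives $|\ddt(\rho(\phi)u,u_0^\lambda)|\le CH^{1/2}/\lambda$. It follows that $(\rho(\phi)u,u_0^\lambda)\ge c-C\sqrt t/\lambda$. Thus there is $\sigma\in(0,1)$, independent of $\lambda$, such that $\int_{B_\lambda}|u(t)|^2\ge c$ for $t\le\sigma\lambda^2$.

Let $\zeta=\zeta_0(x/\lambda,t/\lambda^2)$, where $0\le\zeta_0\in C_0^\infty(B_2\times(\sigma/2,\sigma))$ equals $1$ on $B_1\times(2\sigma/3,3\sigma/4)$. By the phase equation and \eqref{near},
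\begin{align*}
-\iint\zeta F'(\phi)&=\frac12\iint\zeta\rho'(\phi)|u|^2-\iint(1+\phi)(\partial_t\zeta+u\cdot\nabla\zeta+\Delta\zeta)-\iint\zeta(\theta_0\phi+\xi)\\
&\ge c\lambda^2-C\lambda^3 .
\end{align*}
As $\iint\zeta=C\lambda^4$, for small $\lambda$ there is a point $(x_\lambda,t_\lambda)$ in the support of $\zeta$ where $-F'(\phi)\ge c/t_\lambda$. The claim follows from $1+s\le2e^{2F'(s)/\theta}$. \hfill$\square$

\section{Mass-Conserving NSAC System in Three Dimensions}\label{S5}

\begin{theorem}\label{3d}
Let $d=3$ and let the datum be admissible.
\begin{enumerate}
\item If $(u_0,\phi_0)\in\Vs\times H^2_N$ has norm at most $R_0$, there are $T_0\in(0,1]$ and $C$, depending on the datum only through $R_0$ and $m$, and a solution in $\X_2(0,T_0)\times\W_{10/3}(0,T_0)$. It is regular on $(0,T_0]$, and $\|\phi(t)\|_\infty\le1-e^{-C/\sqrt t}$.
\item Let $(u_0,\phi_0)\in\Vs\times H^2_N$, and let $(u_2,\phi_2)$ be a weak solution with $u_2\in L^5(\Omega\times(0,T))$. Then every weak solution with the same datum which satisfies \eqref{EI} for $s=0$ coincides with $(u_2,\phi_2)$ on $[0,T]$.
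\item Every global weak solution which satisfies \eqref{EI} for a.e.\ $s>0$ is regular on an open set of times of full measure. This set contains a half-line $[T_*,\infty)$, and $\sup_{t\ge T_*}\|\phi(t)\|_\infty<1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (1) and (2) nothing is assumed on $F'(\phi_0)$, and $\phi_0$ may equal $\pm1$ on open sets. In (3) the strong energy inequality is a hypothesis, as in Leray's structure theorem for the Navier-Stokes equations.
\end{remark}

\subsection{Proof of Theorem \ref{3d}}
\textbf{Local existence.} Let $I=(0,T_0)$ and
\[
\mathcal B=\{(w,\varphi):\ \|w\|_{\X_2(I)}+\|\varphi\|_{\W_{10/3}(I)}\le R,\ |\varphi|\le1\}.
\]
This set is convex and compact in $L^2(I;L^2\times H^1)$, and on it $w$ and $\nabla\varphi$ are bounded in $L^{10}(Q_I)$. Put $f=-\Delta\varphi\nabla\varphi$ and $g=\theta_0\varphi-w\cdot\nabla\varphi-\frac12\rho'(\varphi)|w|^2$. H\"older's inequality gives
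\[
\|f\|_{2,I}+\|g\|_{10/3,I}+\|w\|_{5,I}+\|\nabla\varphi\|_{5,I}+\|\partial_t\varphi\|_{5/2,I}\le C(R)\,T_0^{1/10}.
\]
For small $T_0$, let $u$ be the solution given by Lemma \ref{A1} with datum $u_0$. Let $\phi\in\W_2(I)$ solve \eqref{AC} with $v=0$ and datum $\phi_0$. This solution exists and is unique by \cite[Th\'eor\`eme 3.6]{Brezis}. Indeed, $-\Delta\phi+F'(\phi)-\overline{F'(\phi)}$ is the subdifferential of $\io\frac12|\nabla\phi|^2+F(\phi)$ on functions of mean $\overline{\phi_0}$, and it controls $\|\phi\|_{H^2}+\|F'(\phi)\|$ \cite[Theorem 4.3]{AW}.

Lemma \ref{major} gives $\|F'(\phi)\|_{10/3,I}\le C(1+\|g\|_{10/3,I})$. Hence
\[
\|u\|_{\X_2(I)}+\|\phi\|_{\W_{10/3}(I)}\le C(1+R_0)+C(R)\,T_0^{1/10}\le R,
\]
if we choose first $R$ and then $T_0$. Along a convergent sequence in $\mathcal B$, $g$ converges strongly and $f$ weakly in $L^2(Q_I)$, and $\rho(\varphi),\nu(\varphi)$ converge boundedly in measure. By compactness and uniqueness for the two problems, the map $(w,\varphi)\mapsto(u,\phi)$ is continuous. Schauder's theorem gives a solution, which is regular on $(0,T_0]$ by Theorem \ref{reg}.

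\smallskip
\textbf{Estimates near $t=0$.} We claim that any solution with norm at most $R$ in $\X_2(0,T_0)\times\W_{10/3}(0,T_0)$ satisfies, with $C=C(R,T_0)$,
\begin{equation}\label{w3}
\|u\|_{\X_5(t/2,t)}\le Ct^{-3/10},\qquad\|u(t)\|_\infty^2+\|\nabla\phi(t)\|_\infty^2+\|F'(\phi(t))\|_\infty\le Ct^{-1/2}.
\end{equation}
Such functions $\phi$ form a bounded set of $C([0,T_0];W^{1,6})$ which is precompact in $C([0,T_0];W^{1,5})$. Choose $a\in(t/4,t/2)$ with $\|u(a)\|_{H^2}\le Ct^{-1/2}$ and $\|\phi(a)\|_{W_N^{2,10/3}}\le Ct^{-3/10}$. By \eqref{lin}, $\partial_t\phi-\Delta\phi$ is bounded in $L^5$. Since $W^{2,10/3}\subset W^{8/5,5}$, we get $\|\phi\|_{\W_5(a,t)}\le Ct^{-3/10}$. The same bound follows for $\Delta\phi\nabla\phi$ in $L^5(a,t;L^2)$. Lemma \ref{A2} and \eqref{conv} now give the first estimate in \eqref{w3}. Then
\[
\|u(t)\|_\infty\le C\|u(t)\|_{H^1}^{1/6}\|u(t)\|_{B^{8/5}_{2,5}}^{5/6}\le Ct^{-1/4},
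\]
and \eqref{Finf} bounds $F'(\phi)$. Finally, \eqref{heat} applied to $\Delta\phi_0$ and integrated in time gives $\|\nabla e^{t\Delta}\phi_0\|_\infty\le Ct^{-1/4}$. The source $\partial_t\phi-\Delta\phi$ is the sum of a term $O(t^{-1/2})$ in $L^\infty$ and a term $O(t^{-1/4})$ in $L^6$, so by \eqref{heat} its contribution to $\nabla\phi$ is bounded. This proves \eqref{w3}, and with it (1).

\smallskip
\textbf{The comparison function.} Let $(u_1,\phi_1)$ be the other solution in (2). We use the notation $u,\phi,\rho_i,\nu_i,a_2$ from the uniqueness proof in Section \ref{S4}, and we set $\dot f=\partial_tf+u_1\cdot\nabla f$. By Theorem \ref{reg}, $(u_2,\phi_2)$ satisfies \eqref{w3} for $t\le T_0=\min\{T,1\}$.

For large $K$, the function $\ell=Kt^{-1/2}$ satisfies \eqref{barrier}. Since $|u_1|^2\le2|u|^2+Ct^{-1/2}$, for large $K$ Lemma \ref{major} gives
\begin{equation}\label{z}
z:=(|F'(\phi_1)|-\ell)_+\prec C\big(|u|^2+\overline{|u|^2}\big)\qquad\text{on }\Omega\times(0,t),\quad t\le T_0 .
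\end{equation}
Thus the large part of $F'(\phi_1)$ is quadratic in the difference $u$. Define
\[
G(t,r)=\int_0^{|r|}(F'(s)-2\ell(t))_+\,\mathrm ds,\qquad\eta=\partial_rG(t,\phi_1),\qquad\omega=\eta+\tfrac12\rho'(\phi_1)|u|^2 .
\]
Then $|\eta|\le z$, and $0\le G_t:=\partial_tG(t,\phi_1)\le4|\ell'|e^{-4\ell/\theta}1_{\{z>\ell\}}\le Cz$. Let $\Phi$ solve the Neumann problem
\[
\partial_t\Phi-\Delta\Phi=h-\overline h,\quad\Phi(0)=\phi_0,\qquad h=\eta-\Psi'(\phi_1)-u_2\cdot\nabla\phi_2-\tfrac12\rho'(\phi_1)|u_2|^2 .
\]
We have $|h|\le Ct^{-1/2}$, and $\|h\|_{1,(0,t)}\le Ct\ln(e/t)$ by \eqref{Fq}. Summing over dyadic intervals gives $h\in L^2$, so $\Phi\in C([0,T_0];H^1)$. The function $\Phi-e^{t\Delta}\phi_0$ is $O(t^{1/2})$ and has a bounded gradient, while $e^{t\Delta}\phi_0\in\W_{10/3}$. Maximal regularity with a time cut-off shows that $\Phi\in\W_q$ locally in $(0,T_0]$ for all $q<\infty$, and that
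\begin{equation}\label{Phi}
\|\partial_t\Phi\|_{10/3,(t/2,t)}\le Ct^{-1/5},\qquad\|\nabla\Phi(t)\|_\infty\le Ct^{-1/4},\qquad\|\nabla\Phi\|_{10,(0,T_0)}\le C.
\end{equation}
The function $\psi=\phi_1-\Phi$ has zero mean, and $\Phi-\phi_2=\phi-\psi$. For some function $\gamma(t)$,
\begin{equation}\label{psi}
\dot\psi-\Delta\psi+\omega=J+\gamma(t),\qquad J=-u\cdot\nabla\Phi-u_2\cdot\nabla(\phi-\psi)-\rho'(\phi_1)u\cdot u_2 .
\end{equation}

\smallskip
\textbf{Relative energy.} Let $E_1,\mathcal D_1$ be the energy and the dissipation of $(u_1,\phi_1)$, and let $B=B_1+B_2+B_3$, where
\[
B_1=\frac12\io\rho_1(|u_1|^2-|u|^2),\quad B_2=\frac12\io|\nabla\phi_1|^2-|\nabla\psi|^2,\quad B_3=\io\Psi(\phi_1)-G(t,\phi_1).
\]
Then $E_1-B\ge c(\|u\|^2+\|\nabla\psi\|^2)$. Note that $B_1$ is affine in $u_1$, that $B_2$ is affine in $\phi_1$, and that $\Psi-G$ is locally Lipschitz on $(0,T_0]\times[-1,1]$. Hence $B$ is locally absolutely continuous on $(0,T_0]$. Also $B(0+)=E_1(0)$, by weak continuity and because $G(t,\cdot)\to0$ uniformly as $t\to0$.

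Write $\Sigma(f)=\nabla f\otimes\nabla f$. We use $u_2$ as a test function in \eqref{weak} and integrate by parts in space. For a.e.\ $t$,
\begin{align*}
B_1'&=\io\tfrac12\rho'(\phi_1)\dot\phi_1(|u_1|^2-|u|^2)+\rho_1\dot u_2\cdot u-\nu_1Du_1:Du_2+\Sigma(\phi_1):\nabla u_2,\\
B_2'&=\io-\Delta\phi_1\,\dot\phi_1+\Delta\psi\,\dot\psi-(\Sigma(\phi_1)-\Sigma(\psi)):\nabla u_1,\qquad
B_3'=\io(\Psi'(\phi_1)-\eta)\dot\phi_1-G_t .
\end{align*}
We add these identities and use the equation for $\phi_1$, equation \eqref{psi}, and the momentum equation for $u_2$ tested by $u$. Since $\dot\phi_1$ and $\dot\psi$ have zero mean,
\begin{align*}
B'+\mathcal D_1&=\io\nu_1|Du|^2+|\dot\psi|^2-J\dot\psi-\omega\dot\Phi-G_t+\Sigma(\psi):\nabla u_2+\rho_1(u\cdot\nabla u_2)\cdot u\\
&\quad+\io(\rho_1-\rho_2)a_2\cdot u+(\nu_1-\nu_2)Du_2:Du+\big(\Sigma(\phi_2)+\Sigma(\psi)-\Sigma(\phi_1)\big):\nabla u .
\end{align*}
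The last tensor is bounded by $Ct^{-1/4}(|\nabla\psi|+|\nabla\phi|)$, because $\phi_1=\Phi+\psi$. By \eqref{psi},
\[
\io\Sigma(\psi):\nabla u_2-\omega\dot\Phi=-(\dot\psi-J,u_2\cdot\nabla\psi)-\io\omega\,(\partial_t\Phi+u\cdot\nabla\Phi+u_2\cdot\nabla\phi_1),
\]
and $\io\eta\,u_2\cdot\nabla\phi_1=\io u_2\cdot\nabla G(t,\phi_1)=0$. We absorb $\dot\psi$ by Young's inequality and arrive at $B'+\mathcal D_1\ge c\|\nabla u\|^2-C(\mathcal R_1+\mathcal R_2)$, where
\begin{align*}
\mathcal R_1&=t^{-1/2}\big(\|u\|^2+\|\nabla\psi\|^2+\|\nabla\phi\|^2\big)+\|z\|_1+\|\phi\|_3^2\big(\|\partial_tu_2\|^2+\|u_2\|_{H^2}^2\big)+\|\omega\,\partial_t\Phi\|_1,\\
\mathcal R_2&=(1+\|u_2\|_\infty)\|u\|_4^2+\|\omega\,u\cdot\nabla\Phi\|_1 .
\end{align*}
Let $\delta(t)^2=\sup_{[0,t]}(\|u\|^2+\|\nabla\psi\|^2)+\int_0^t\|\nabla u\|^2$, which is bounded. The energy inequality gives
\begin{equation}\label{rel}
\delta(t)^2\le C\int_0^t(\mathcal R_1+\mathcal R_2).
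\end{equation}

\smallskip
\textbf{Weak-strong uniqueness.} By \eqref{w3} and $|\phi|\le2$, the right-hand side of \eqref{dphi} is at most $C\|u\|^2+Ct^{-1/2}\|\phi\|^2$. Writing $\delta=\delta(t)$, we deduce that
\[
\|\phi\|_{L^\infty(0,t;L^2)}+\|\nabla\phi\|_{2,(0,t)}+\|\phi\|_{L^4(0,t;L^3)}\le Ct^{1/2}\delta .
\]
Moreover $\|u\|_{2,(0,t)}\le t^{1/2}\delta$ and $\|u\|_{10/3,(0,t)}\le C\delta$. So \eqref{z} and interpolation give
\[
\|z\|_{1,(0,t)}\le Ct\delta^2,\qquad\|\omega\|_{10/7,(0,t)}\le Ct^{1/4}\delta^2,\qquad\|\omega\|_{5/3,(0,t)}\le C\delta^2 .
\]
By \eqref{w3}, $\|\partial_tu_2\|+\|u_2\|_{H^2}$ has norm at most $Ct^{-1/4}$ in $L^4(t/2,t)$. Together with \eqref{Phi}, these bounds give $\int_{t/2}^t\mathcal R_1\le C(t^{1/2}+t^{1/20})\delta^2$. Summing over dyadic intervals, $\int_0^t\mathcal R_1\le Ct^{1/20}\delta^2$.

Next, $\|u\|_4^2\le C\|u\|^{1/2}\|\nabla u\|^{3/2}$, and $u_2\in L^4(0,T_0;L^\infty)$ by Agmon's inequality. Thus
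\[
\int_0^t\mathcal R_2\le C\big(t^{1/4}+\|u_2\|_{L^4(0,t;L^\infty)}\big)\delta^2+C\|\nabla\Phi\|_{10,(0,t)}\,\delta^3 .
\]
Therefore \eqref{rel} reads $\delta(t)^2\le o(1)\,\delta(t)^2$ as $t\to0$, and the two solutions coincide for small times. If they coincide on $[0,t_1]$ with $t_1<T$, the energy equality for $(u_2,\phi_2)$ shows that $(u_1,\phi_1)$ satisfies \eqref{EI} with $s=t_1$. The argument then restarts at $t_1$. By weak continuity, this proves (2).

\smallskip
\textbf{Eventual separation.} For a.e.\ $s$, \eqref{EI} holds and $(u,\phi)(s)\in\Vs\times H^2_N$. By (1) and (2), the solution is then regular on an interval $(s,s+T_s)$. So a.e.\ $s$ lies in the largest open set of regularity, or is the left endpoint of one of its countably many components. This set therefore has full measure.

If also $\mathcal D(s)\le1$, then \eqref{ell} bounds $(u,\phi)(s)$ in $\Vs\times H^2_N$ by a fixed $R_0$. Let $T_0$ be the corresponding time in (1). Since $\mathcal D$ is integrable at infinity, for all large $t$ such an $s$ can be found in $(t-T_0,t-T_0/2)$. Hence the solution is regular near $t$, and $\|\phi(t)\|_\infty\le1-e^{-C/\sqrt{T_0/2}}$. \hfill$\square$

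\section{Conclusions and Future Developments}\label{S6}
In two dimensions, uniqueness, regularity and strict separation for \eqref{sys} require nothing beyond finite energy, and the order of the separation rate is determined. In three dimensions the system contains the Navier-Stokes equations (take $\rho$ and $\phi$ constant), and we make no claim of regularity at all times. Two questions are not addressed here. The first is whether $L^5$ in Theorem \ref{reg} can be replaced by the other Prodi-Serrin classes, which would call for a mixed-norm version of Corollary \ref{cor}. The second concerns the problems raised in \cite{GGW} for the Euler-Allen-Cahn system.

\appendix
\section{Stokes System with Variable Density and Viscosity}\label{App}
Let $I=(a,b)$ with $|I|\le1$, and let $p=2n/d$. Given $w$ and $\varphi$ with $|\varphi|\le1$, write $\rho=\rho(\varphi)$ and $\nu=\nu(\varphi)$, and consider
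\begin{equation}\label{LS}
\mathbb P\big[\rho(\partial_tv+w\cdot\nabla v)-\dv(\nu Dv)\big]=\mathbb Pf,\qquad v(a)=v_a .
\end{equation}
Weak solutions belong to $\mathcal Y=L^\infty(I;\Hs)\cap L^2(I;\Vs)\subset L^p(Q_I)$ and are defined as in \eqref{weak}. Note that $\frac1n+\frac1p=\frac12$ and $\frac2n+\frac1p=\frac1{p'}$.

\begin{lemma}\label{A1}
There is $\varepsilon_0>0$ such that the following holds, with constants independent of $I$, $w$ and $\varphi$, whenever $\|w\|_{n,I}+\|\nabla\varphi\|_{n,I}+\|\partial_t\varphi\|_{n/2,I}\le\varepsilon_0$.
\begin{enumerate}
\item If $v_a\in\Vs$ and $f\in L^2(Q_I)$, there is a solution with $\|v\|_{\X_2(I)}\le C(\|v_a\|_{H^1}+\|f\|_{2,I})$.
\item If $v_a\in\Hs$ and $f\in L^{p'}(Q_I)$, there is a unique weak solution. It belongs to $C(\overline I;\Hs)$, and $\|v\|_{\mathcal Y}\le C(\|v_a\|+\|f\|_{p',I})$.
\item The solution operator $\mathcal S:f\mapsto v$ for $v_a=0$ is bounded from $L^{n/3}(Q_I)$ to $L^n(Q_I)$, and from $L^{2n/5}(Q_I)$ to $L^{2n}(Q_I)$.
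\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\|\nabla v\|_{p,I}\le C\|v\|_{\X_2}$, the left-hand side of \eqref{LS} is bounded from $\X_2(I)$ to $L^2(I;\Hs)$. By density, every $v\in\X_2(I)$ satisfies
\[
\ddt\io\nu|Dv|^2=-2(\dv(\nu Dv),\partial_tv)+\io\partial_t\nu\,|Dv|^2 .
\]
Testing \eqref{LS} by $\partial_tv$ and using \eqref{stokes}, we get $\|v\|_{\X_2}^2\le C(\|v_a\|_{H^1}^2+\|f\|_{2,I}^2+\varepsilon_0\|v\|_{\X_2}^2)$. The last term is absorbed. The estimate is uniform along the segment joining $(\rho,\rho w,\nu)$ to $(1,0,1)$, so the method of continuity gives existence.

(2) For the solutions in (1) we have
\begin{equation}\label{enid}
\frac12\ddt\io\rho|v|^2+\io\nu|Dv|^2=\io\tfrac12\partial_t\rho\,|v|^2-\rho(w\cdot\nabla v)\cdot v+f\cdot v .
\end{equation}
This gives the estimate, and existence in $C(\overline I;\Hs)$ follows by density. For uniqueness, let $v\in\mathcal Y$ be a weak solution with zero data. Extend $v$ by zero and $\rho$ by reflection to $t<a$. Let the subscript $\epsilon$ denote mollification in time, and test the mollified equation by $v_\epsilon$. Since $\partial_t\rho\in L^{n/2}$ and $v\in L^p$, Friedrichs' commutator lemma \cite[Lemma II.1]{DL}, applied in the time variable, gives $\partial_t[(\rho v)_\epsilon-\rho v_\epsilon]\to0$ in $L^{p'}$, locally in time. The terms $\partial_t\rho\,v$ and $\rho w\cdot\nabla v$ belong to $L^{p'}$. In the limit we obtain \eqref{enid} across $t=a$, and hence $v=0$.

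(3) For $d=3$, parts (2) and (1) give $\mathcal S:L^{10/7}\to L^{10/3}$ and $\mathcal S:L^2\to L^{10}$. Interpolation gives $L^{5/3}\to L^5$. For $d=2$, they give $\mathcal S:L^{4/3}\to L^4(Q_I)\cap L^8(I;H^{1/4})$ and $\mathcal S:L^2\to L^8(I;H^{5/4})$. Interpolation gives $L^{8/5}\to L^8(I;H^{3/4})\subset L^8(Q_I)$.
\end{proof}

\begin{lemma}\label{A2}
Let $2<s<\infty$, let $\varphi$ belong to a compact set $\mathcal C\subset C([t_1,t_2];W^{1,n})$, and let $I\subset[t_1,t_2]$. If $v\in\X_2(I)$ solves \eqref{LS} with $w=0$, $f\in L^s(I;L^2)$ and $v_a\in\Ws$, then
\[
\|v\|_{\X_s(I)}\le C(s,\mathcal C)\big(\|f\|_{L^s(I;L^2)}+\|v_a\|_{H^1}^{2/s}\|v_a\|_{H^2}^{1-2/s}\big).
\]
\end{lemma}
\begin{proof}
The operator $M(t)v=\mathbb P(\rho v)$ is symmetric and coercive on $\Hs$. By \eqref{stokes}, interpolation and the method of continuity, $A(t)v=-M(t)^{-1}\mathbb P\dv(\nu Dv)$ is an isomorphism from $\Ws$ onto $\Hs$. It is positive and self-adjoint for the product $(\rho\,\cdot,\cdot)$, so it has maximal $L^r$ regularity for all $1<r<\infty$ \cite{dS}. The map $t\mapsto A(t)\in\mathcal L(\Ws,\Hs)$ is continuous. Under these two conditions, $v'+A(t)v=h$, $v(t_1)=0$, is uniquely solvable in $\X_r$ for every $h\in L^r(\Hs)$ \cite{Amann,PS}. The norm of the solution operator is locally bounded with respect to $\varphi$, hence bounded on $\mathcal C$.

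To conclude, subtract from $v$ the orbit of $v_a$ under the Stokes semigroup. Its norm in $\X_s$ is controlled by the norm of $v_a$ in $(\Vs,\Ws)_{1-2/s,s}$. Then extend the resulting source by zero outside $I$, and use existence for $r=s$ and uniqueness for $r=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abels} H. Abels, \emph{On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 463--506.
\bibitem{AW} H. Abels, M. Wilke, \emph{Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic free energy}, Nonlinear Anal. \textbf{67} (2007), 3176--3193.
\bibitem{Amann} H. Amann, \emph{Maximal regularity for nonautonomous evolution equations}, Adv. Nonlinear Stud. \textbf{4} (2004), 417--430.
\bibitem{BeS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
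\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BS} H. Brezis, W.A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.
\bibitem{Cal} A.P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. \textbf{26} (1966), 273--299.
\bibitem{CD} Y. Chen, J. Du, \emph{Weak martingale solutions and large deviations for a variable-density anisotropic Cahn-Hilliard-Navier-Stokes system}, arXiv:2612.01511.
\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. \textbf{257} (2007), 193--224.
\bibitem{dS} L. de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.
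\bibitem{DL} R.J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.
\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, \emph{On the mass-conserving Allen-Cahn approximation for incompressible binary fluids}, J. Funct. Anal. \textbf{283} (2022), 109631; arXiv:2005.07236.
\bibitem{GHP} M. Grasselli, C. Hurm, A. Poiatti, \emph{Well-posedness and longtime behavior of the conserved Navier-Stokes-Allen-Cahn equations with unmatched viscosities and singular potential}, preprint.
\bibitem{GP} M. Grasselli, A. Poiatti, \emph{Multi-component conserved Allen-Cahn equations}, Interfaces Free Bound. \textbf{26} (2024), 489--541.
\bibitem{JLL} J. Jiang, Y. Li, C. Liu, \emph{Two-phase incompressible flows with variable density: an energetic variational approach}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 3243--3284.
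\bibitem{JLM} N. Jiang, Y.-L. Luo, D. Ma, \emph{On the initial-boundary value problem of two-phase incompressible flows with variable density in smooth bounded domain}, arXiv:2303.04363.
\bibitem{LY} Y. Li, W. Ye, \emph{Well-posedness of the nonhomogeneous incompressible Navier-Stokes/Allen-Cahn system}, arXiv:2503.03279.
\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, \emph{Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density}, Comm. Partial Differential Equations \textbf{38} (2013), 1208--1234.
\bibitem{PS} J. Pr\"uss, R. Schnaubelt, \emph{Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time}, J. Math. Anal. Appl. \textbf{256} (2001), 405--430.
\end{thebibliography}
\end{document}
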